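\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gam}{\mathcal{G}}
\newcommand{\simp}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\face}[1]{\langle #1\rangle}
\DeclareMathOperator{\posi}{posi}

\title{Equivariant Conditioning for Metabelian and Linear Groups:\\ a Job for Desirable Gambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

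\begin{document}
\maketitle

\begin{abstract}
We show that every action of a metabelian group admits an equivariant conditional mean, and hence an equivariant conditional probability on all subsets. This solves the problem of \citet{Monod25} about the lamplighter and dyadic affine groups. The same conclusion holds for every group that has a subexponential normal subgroup with nilpotent quotient, and we determine exactly which quotients can be allowed here. For linear groups the answer is complete: an equivariant model exists if and only if the commutator subgroup contains no free semigroup on two generators. Our starting point is the construction of Williams-coherent models from cones of desirable gambles in \citet{DeBock17}.
\end{abstract}

\section{Introduction}\label{sec:intro}

A conditional probability can respect a group of symmetries in two ways. It is \emph{invariant} if $P(gA\vert B)=P(A\vert B)$ whenever $A$ and $gA$ lie in $B$, and \emph{equivariant}, or weakly invariant, if $P(gA\vert gB)=P(A\vert B)$. When every non-empty set can be conditioned on, the first notion is well understood. An invariant model exists exactly when no non-empty set is paradoxical \citep{Armstrong89,Pruss21}. For conditional means, which take bounded functions as arguments, \citet{Monod25} showed that a group carries an invariant one exactly when it has the fixed-point property for cones. Both conditions are severe, since they fail for every group that contains a free semigroup on two generators.

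Much less is known about equivariance. \citet{Armstrong89} claimed that it is equivalent to invariance. \citet{Pruss13} found a counterexample on $\Z$, and proved that the two notions agree for all actions of a group precisely when it has no non-trivial left-orderable quotient. He later observed that little else seemed to be known \citep[Section~2]{Pruss21}. In particular, we know of no earlier example of a group that carries an equivariant model but no invariant one. \citet[Section~1.3]{Monod25} singled out the two basic test cases in an open problem: do the dyadic affine group $\Z[1/2]\rtimes2^{\Z}$ and the lamplighter group $(\Z/2)\wr\Z$ admit an equivariant conditional mean?

We show that they do, as part of a general existence theorem, and we decide the existence question for all linear groups. Our method starts from the one with which \citet{DeBock17} obtained independent products on infinite spaces. He writes structural assessments as desirable gambles and closes them under \emph{finite} positive combinations only. An inconsistency then involves finitely many assessments, and is refuted by summing against a product of two mass functions. Conditional previsions are derived from the resulting cone at the very end. We treat symmetry in this way. The additional difficulty is that our model has to be precise, so we must pass from the smallest suitable cone to a maximal one without losing the symmetry. All proofs are in the appendix.

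\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\X$ is a non-empty set and the axiom of choice is assumed. We write $\gam(\X)$ for the space of bounded real functions on $\X$, called gambles, and $\simp(\X)$ for the subspace of those with finite range. Their non-negative non-zero elements form the sets $\gam_{>0}(\X)$ and $\simp_{>0}(\X)$, and $\ind{A}$ is the indicator of $A\subseteq\X$. For a subset $\mathcal{A}$ of a real vector space, $\posi(\mathcal{A})$ consists of all non-empty finite sums of positive multiples of elements of $\mathcal{A}$.

If a group $G$ acts on $\X$, we call $\X$ a $G$-set and let $(gf)(x):=f(g^{-1}x)$. A group always acts on itself by left translation. We write $\M(G)$ for the set of non-zero finitely supported functions $\mu\colon G\to\R_{\geq0}$, which we call mass functions although they need not be normalised. They are ordered pointwise and multiplied as elements of the group algebra $\R[G]$. If $G$ acts linearly on a vector space, then $\mu v:=\sum_g\mu(g)gv$.

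Our commutators are $[x,y]:=xyx^{-1}y^{-1}$, and $G$ is metabelian if $[G,G]$ is abelian. A group has a property \emph{locally} if all its finitely generated subgroups have it, and \emph{virtually} if a subgroup of finite index has it. It is \emph{subexponential} if $\lvert S^n\rvert^{1/n}\to1$ for each non-empty finite subset $S$. Locally virtually nilpotent groups, and abelian groups in particular, are subexponential. By a free semigroup we always mean one on two generators.

A subset $B$ of a $G$-set $\X$ is \emph{$G$-paradoxical} if it has two disjoint subsets, each of which can be cut into finitely many pieces that can be moved by elements of $G$ to form a partition of $B$. Tarski's theorem states that if $B$ is not $G$-paradoxical, then some $G$-invariant finitely additive $[0,+\infty]$-valued measure on all subsets of $\X$ gives $B$ measure one \citep[Corollary~11.2]{TW16}. The \emph{fixed-point property for cones} is the analogue for gambles. By \citet[Theorem~7]{Monod17}, $G$ has it if and only if, for every $h\in\gam_{>0}(G)$, there is a $G$-invariant positive linear functional $J$ with $J(h)=1$ on the space of gambles whose absolute value is dominated by a finite sum of translates of $h$.

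\section{Modelling Conditional Uncertainty}\label{sec:models}

We use two kinds of models: cones, which are easy to construct, and conditional means, which are what we are after. It is convenient to define both in an arbitrary real vector space $V$.

\begin{definition}\label{def:cone}
A \emph{coherent cone} is a non-empty set $\C\subseteq V$ with $\posi(\C)=\C$ and $0\notin\C$. We write $u\leq_\C v$ if $v-u\in\C\cup\{0\}$.
\end{definition}

The coherent cones in $\gam(\X)$ that include $\gam_{>0}(\X)$ are the coherent sets of desirable gambles of \citet{DeBock17}. Given a coherent cone $\C$ and $h\in\C$, let
\[
V_h:=\{f\in V\colon -ch\leq_\C f\leq_\C ch\text{ for some }c>0\}.
\]

\begin{definition}\label{def:mean}
A \emph{conditional mean} on $\C$ assigns to every $h\in\C$ a linear functional $m(\cdot\vert h)$ on $V_h$ that is non-negative on $\C\cap V_h$, in such a way that $m(h\vert h)=1$ and
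\begin{equation}\label{eq:chain}
m(f\vert h)=m(f\vert k)\,m(k\vert h)\quad\text{for all $k\in\C\cap V_h$ and $f\in V_k$.}
\end{equation}
A conditional mean on $\X$ is one on the cone $\gam_{>0}(\X)$ in $\gam(\X)$.
\end{definition}

\citet{Monod25} specifies $m(f\vert h)$ only for $0\leq_\C f\leq_\C h$. The two definitions correspond through restriction and linear extension.

A \emph{full conditional probability} on $\X$ assigns to every non-empty $B\subseteq\X$ a finitely additive probability $P(\cdot\vert B)$ on all subsets of $\X$, such that $P(B\vert B)=1$ and $P(A\vert E)=P(A\vert B)P(B\vert E)$ whenever $A\subseteq B\subseteq E$. Any conditional mean on $\gam_{>0}(\X)$ or $\simp_{>0}(\X)$ yields one, namely
\begin{equation}\label{eq:Pfromm}
P(A\vert B):=m(\ind{A\cap B}\vert\ind{B}).
\end{equation}

To obtain a conditional mean from a coherent cone $\D\supseteq\C$, we let
\begin{equation}\label{eq:mfromD}
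m_\D(f\vert h):=\sup\{\lambda\in\R\colon f-\lambda h\in\D\}\quad\text{for all $h\in\C$ and $f\in V_h$.}
\end{equation}
For gambles, $m_\D(f\ind{B}\vert\ind{B})$ is the conditional lower prevision by which \citet{DeBock17}, following \citet{Williams07}, defines Williams-coherence. In general it is only superadditive in $f$. It becomes linear when $\D$ can compare any two elements of $\C$ up to an arbitrarily small relative error.

\begin{definition}\label{def:precise}
A coherent cone $\D\supseteq\C$ is \emph{precise on $\C$} if, for all $u,w\in\C$ and $\theta>1$, it contains $\theta u-w$ or $\theta w-u$.
\end{definition}

\begin{proposition}\label{prop:readoff}
If $\D$ is precise on $\C$, then $m_\D$ is a conditional mean on $\C$.
\end{proposition}

The advantage of this description is that the non-linear Equation~\eqref{eq:chain} never has to be imposed. It holds automatically.

\section{Invariance and Equivariance}\label{sec:symmetry}

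Let $G$ act linearly on $V$, and let $\C$ be a coherent cone that is $G$-invariant, meaning that $g\C=\C$ for all $g\in G$. The two notions from the introduction then take the following form.

\begin{definition}\label{def:symmetry}
A conditional mean $m$ on $\C$ is \emph{$G$-equivariant} if $m(gf\vert gh)=m(f\vert h)$ for all $g\in G$, $h\in\C$ and $f\in V_h$. For a subgroup $N$ of $G$, it is \emph{$N$-invariant} if $m(nu\vert h)=m(u\vert h)$ for all $n\in N$ and $u,h\in\C$ such that $u,nu\in V_h$.
\end{definition}

Equation~\eqref{eq:Pfromm} turns each of these into the corresponding property of $P$.

In terms of cones, the two notions are quite different. Equivariance of $m_\D$ only requires that $\D$ is $G$-invariant. Invariance is an assessment: we are willing to trade $u$ for $nu$ at any favourable rate. Adding these trades to $\C$ gives
\begin{equation}\label{eq:CN}
\C_N:=\posi\big(\C\cup\{\theta nu-u\colon u\in\C,\ n\in N,\ \theta>1\}\big).
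\end{equation}
This cone is to invariance what the independent natural extension is to independence. Its coherence is again a statement about finitely many vectors at a time.

\begin{proposition}\label{prop:CN}
The cone $\C_N$ is coherent in each of the following cases:
\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item $\C$ carries an $N$-invariant conditional mean;
\item $\C=\simp_{>0}(\X)$ for a $G$-set $\X$ without non-empty $N$-paradoxical subsets;
\item $\C=\gam_{>0}(\X)$ for a $G$-set $\X$, and $N$ is subexponential or has the fixed-point property for cones.
\end{enumerate}
\end{proposition}

\section{The Existence of Equivariant Models}\label{sec:existence}

If $N$ is normal and $\C_N$ is coherent, we can enlarge $\C_N$ to a maximal $G$-invariant coherent cone $\D$. The question is whether $\D$ is precise. Suppose that it cannot compare $u$ and $w$. By maximality, each of the two comparisons must then be blocked by a finite sum of translates. So there are $\mu,\nu\in\M(G)$ and $\theta>1$ with
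\begin{equation}\label{eq:reversal}
\theta\mu u\leq_\D\mu w\quad\text{and}\quad\theta\nu w\leq_\D\nu u.
\end{equation}
In words, one way of pooling translates favours $w$, while another favours $u$.

For abelian $G$ this is impossible. Applying $\nu$ to the first inequality and $\mu$ to the second, we sum over the same product mass function in two orders and get conflicting answers. This is the step that also concludes De~Bock's coherence proof. For general groups, it suggests the following positive and approximate version of Ore's condition on common multiples in a ring.

\begin{definition}\label{def:ore}
A group $Q$ is \emph{almost Ore} if, for all $\mu,\nu\in\M(Q)$ and $\theta>1$, there are $\alpha,\beta\in\M(Q)$ such that $\alpha\mu\leq\theta\beta\nu$ and $\beta\nu\leq\theta\alpha\mu$.
\end{definition}

Abelian groups are almost Ore: take $\alpha=\nu$ and $\beta=\mu$. Commutativity has been used before to make invariant orders total, by \citet{Pruss14} for orders on sets and, as far as we know first by H.~West on MathOverflow, for qualitative probabilities. What we add is that approximate common multiples suffice, and that once the trades in Equation~\eqref{eq:CN} are available, they are needed only modulo $N$.

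\begin{theorem}\label{theo:main}
Let $\C$ be a $G$-invariant coherent cone and let $N$ be a normal subgroup of $G$ such that $G/N$ is almost Ore. Then the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)},nosep]
\item $\C_N$ is coherent;
\item $\C$ carries an $N$-invariant conditional mean;
\item $\C$ carries a conditional mean that is both $N$-invariant and $G$-equivariant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sets}
Let $\X$ be a $G$-set and let $N$ be a normal subgroup of $G$ such that $G/N$ is almost Ore.
\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item $\X$ carries an $N$-invariant and $G$-equivariant full conditional probability if and only if it has no non-empty $N$-paradoxical subset.
\item If $N$ is subexponential or has the fixed-point property for cones, then $\X$ carries an $N$-invariant and $G$-equivariant conditional mean.
\end{enumerate}
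\end{corollary}

The choice $N=[G,G]$ now solves Monod's problem.

\begin{corollary}\label{cor:metabelian}
If $G$ is metabelian, then every $G$-set carries a $G$-equivariant conditional mean. In particular, the groups $\Z[1/2]\rtimes2^{\Z}$ and $(\Z/2)\wr\Z$ admit equivariant conditional means.
\end{corollary}

As an illustration, consider a two-sided infinite sequence of coin tosses. The maps that reverse the outcomes in a given set of positions form an abelian group $N$, which is normalised by the shift. So there is a full conditional probability on $\{H,T\}^{\Z}$ that is invariant under all reversals and equivariant under the shift. In this model, each toss has probability $1/2$ of landing heads conditional on \emph{any} non-empty event about the other tosses.

\section{On the Choice of the Quotient Group}\label{sec:quotient}

Definition~\ref{def:ore} was made to fit our argument, so one may suspect that it is stronger than necessary. It is not, even if we ask only for probabilities and drop the requirement of $N$-invariance.

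\begin{theorem}\label{theo:sharp}
For any group $Q$, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)},nosep]
\item $Q$ is almost Ore;
\item for every linear action of $Q$, every $Q$-invariant coherent cone carries a $Q$-equivariant conditional mean;
\item whenever $G/N\cong Q$ with $N$ subexponential, every $G$-set carries a $G$-equivariant conditional mean;
\item whenever $G/N\cong Q$ with $N$ virtually abelian, every $G$-set carries a $G$-equivariant full conditional probability.
\end{enumerate}
\end{theorem}

The condition is not a matter of growth. Let the infinite dihedral group act on $\R^2$ through $t(x,y):=(3x,y/3)$ and $s(x,y):=(y,x)$, and let $\C$ be the non-negative quadrant without the origin. For $h=(1,1)$, equivariance under $s$ forces $m(\cdot\vert h)$ to weigh both coordinates equally, so that $m((3,0)\vert th)=9/10$ by Equation~\eqref{eq:chain}. Equivariance under $t$ would make this number $1/2$. Hence this virtually abelian group is not almost Ore. Nevertheless, commutativity can be weakened considerably.

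\begin{theorem}\label{theo:nilpotent}
Every locally nilpotent group is almost Ore.
\end{theorem}

All results of Section~\ref{sec:existence} that assume an almost Ore quotient therefore apply when $G/N$ is locally nilpotent. Moreover, by Theorem~\ref{theo:sharp}, every representation of a nilpotent group on an ordered vector space has an equivariant conditional mean. This needs neither order-bounded orbits nor a supply of positive functionals, both of which are assumed in the existence results for invariant and stationary means in \citet{Monod25}.

\section{Linear Groups and Euclidean Space}\label{sec:linear}

We now turn from classes of extensions to individual groups. By Corollary~\ref{cor:sets}, a subexponential commutator subgroup is always sufficient. For linear groups, that is, subgroups of $\mathrm{GL}_n(K)$ for an arbitrary field $K$, it is also necessary.

\begin{theorem}\label{theo:linear}
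For any linear group $G$, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)},nosep]
\item $G$ carries a $G$-equivariant full conditional probability;
\item $G$ carries a $G$-equivariant conditional mean;
\item every $G$-set carries a $[G,G]$-invariant and $G$-equivariant conditional mean;
\item $[G,G]$ is locally virtually nilpotent;
\item $[G,G]$ contains no free semigroup.
\end{enumerate}
\end{theorem}

This decides which affine symmetries of Euclidean space are compatible with conditioning on arbitrary sets.

\begin{corollary}\label{cor:affine}
Let $G$ be a group of affine transformations of $\R^n$. Then $\R^n$ carries a $G$-equivariant full conditional probability if and only if $[G,G]$ contains no free semigroup. In that case it also carries a $G$-equivariant conditional mean.
\end{corollary}

For instance, the orientation-preserving similarities $z\mapsto az+b$ of the plane form a metabelian group whose commutator subgroup consists of the translations. So the plane has a full conditional probability that is invariant under all translations and equivariant under all rotations and dilations. This is so even though the Sierpi\'nski--Mazurkiewicz paradox \citep{TW16} rules out invariance under a single suitable rotation together with a single translation.

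Linearity cannot be dropped from Theorem~\ref{theo:linear}, not even for finitely generated solvable groups.

\begin{example}\label{ex:wreath}
Let $Q$ be the integer Heisenberg group, with generators $x,y$ and centre generated by $z:=[x,y]$, and let $G:=(\Z/2)\wr Q$. By Corollary~\ref{cor:sets} and Theorem~\ref{theo:nilpotent}, $G$ carries an equivariant conditional mean. However, $[G,G]$ contains $z$ and the lamp configuration with support $\{1,x\}$. The conjugates of this configuration by powers of $z$ have disjoint supports. Hence $[G,G]$ includes a copy of $(\Z/2)\wr\Z$, and therefore a free semigroup.
\end{example}

\section{Conclusions and Future Work}\label{sec:conclusions}

Equivariant conditioning is possible in many situations where invariant conditioning is not. It is available for every action of a metabelian group, and more generally whenever there is a subexponential normal subgroup with almost Ore quotient. For linear groups, the only obstruction is a free semigroup in the commutator subgroup.

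We have not characterised all groups that carry an equivariant model, and Example~\ref{ex:wreath} shows that such a characterisation must differ from the linear one. A natural first step would be an algebraic description of the almost Ore groups. It would also be interesting to know whether nilpotent groups satisfy Definition~\ref{def:ore} with $\theta=1$.

\appendix
\section{Proofs and Additional Material}

\subsection{Proofs for Section~\ref{sec:models}}

\begin{proof}[Proof of Proposition~\ref{prop:readoff}]
Fix $h\in\C$, $f\in V_h$ and $c>0$ with $-ch\leq_\C f\leq_\C ch$. The set of all $\lambda$ with $f-\lambda h\in\D$ contains every $\lambda<-c$, contains no $\lambda\geq c$, and is closed downwards because $h\in\D$. Hence $r:=m_\D(f\vert h)$ lies in $[-c,c]$. We claim that
\begin{equation}\label{eq:twosided}
f-\lambda h\in\D\text{ for all }\lambda<r\quad\text{and}\quad\lambda h-f\in\D\text{ for all }\lambda>r.
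\end{equation}
The first part is clear. For the second, choose $r<\lambda'<\lambda$ and let $u:=f+2ch\in\C$, $a:=\lambda'+2c$ and $b:=\lambda+2c$, so that $0<a<b$. Let $w:=\sqrt{ab}\,h$ and $\theta:=\sqrt{b/a}$. Then $\theta u-w=\theta(f-\lambda'h)\notin\D$, so precision gives $\lambda h-f=\theta w-u\in\D$.

Since $\D$ never contains a vector together with its negative, $r$ is the only number that satisfies~\eqref{eq:twosided}. The pairs $(f,r)$ that satisfy~\eqref{eq:twosided} are closed under sums and real multiples, and include $(h,1)$. So $m_\D(\cdot\vert h)$ is linear and $m_\D(h\vert h)=1$. By Equation~\eqref{eq:mfromD}, it is non-negative on $\D\cap V_h$, and in particular on $\C\cap V_h$.

Finally, let $k\in\C\cap V_h$, $f\in V_k\subseteq V_h$ and $r:=m_\D(f\vert k)$. For any $\epsilon>0$, both $f-(r-\epsilon)k$ and $(r+\epsilon)k-f$ belong to $\D\cap V_h$. Hence $\lvert m_\D(f\vert h)-r\,m_\D(k\vert h)\rvert\leq\epsilon\,m_\D(k\vert h)$, and Equation~\eqref{eq:chain} follows.
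\end{proof}

\subsection{Proofs for Section~\ref{sec:symmetry}}

\begin{proof}[Proof of Proposition~\ref{prop:CN}]
Suppose that $0\in\C_N$. Since $\C$ is coherent, at least one trade is involved, so $\sum_{i=1}^k(\theta_in_iu_i-u_i)\leq_\C0$ for some $k\geq1$, $u_i\in\C$, $n_i\in N$ and $\theta_i>1$. With $\theta:=\min_i\theta_i$, we get
\begin{equation}\label{eq:gain}
\theta\sum_{i=1}^kn_iu_i\leq_\C h:=\sum_{i=1}^ku_i.
\end{equation}
In particular, all $u_i$ and $n_iu_i$ belong to $V_h$. Fix $1<\kappa<\theta$. It suffices to find a positive linear functional $J$ on $V_h$ with $J(h)>0$ and $J(n_iu_i)\geq J(u_i)/\kappa$ for all $i$, because~\eqref{eq:gain} then gives the contradiction $\theta J(h)/\kappa\leq J(h)$.

In case (a), take $J:=m(\cdot\vert h)$. In case (b), integrate against an $N$-invariant measure from Tarski's theorem that gives $B:=\{x\colon h(x)>0\}$ measure one. Since $h$ has finite range, $J(h)\geq\min_Bh>0$.

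In case (c), choose $x\in\X$ with $h(x)>0$. If $N$ has the fixed-point property for cones, pull gambles back along the equivariant map $N\to\X\colon n\mapsto nx$, and apply an invariant functional that is normalised on the pull-back of $h$. Subexponential groups have this property \citep{Jenkins76,Monod17}, but there is also a direct argument. Let $H$ be generated by $n_1^{\pm1},\dots,n_k^{\pm1}$, with word length $\lvert\cdot\rvert$, and let
\[
J(f):=\sum_{g\in H}\kappa^{-\lvert g\rvert}f(gx).
\]
This series converges because $H$ is subexponential and $f$ is bounded. We have $J(h)\geq h(x)>0$ and $J(n_iu_i)=\sum_{g}\kappa^{-\lvert n_ig\rvert}u_i(gx)\geq J(u_i)/\kappa$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:existence}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:CN}. So assume (i). Since $N$ is normal, $\C_N$ is $G$-invariant. The union of a chain of $G$-invariant coherent cones is again such a cone, so Zorn's lemma provides a maximal one, $\D$, that includes $\C_N$. Every element of $\M(G)$ preserves $\leq_\D$.

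Write $\bar\sigma\in\M(G/N)$ for the image of $\sigma\in\M(G)$. We first show that
\begin{equation}\label{eq:transport}
\bar\sigma\leq\bar\tau\ \Rightarrow\ \sigma v\leq_\D\kappa\tau v\qquad\text{for all $\sigma,\tau\in\M(G)$, $v\in\C$ and $\kappa>1$.}
\end{equation}
Indeed, on each coset of $N$, the mass of $\sigma$ can be matched with part of the mass of $\tau$. So we can write $\sigma=\sum_jc_jg_j$ and $\tau=\sum_jc_jn_jg_j+\tau'$ as finite sums, with $c_j>0$, $g_j\in G$, $n_j\in N$ and $\tau'\geq0$. Then
\[
\kappa\tau v-\sigma v=\sum_jc_j(\kappa n_jg_jv-g_jv)+\kappa\tau'v\in\C_N\subseteq\D.
\]

Next we show that $\D$ is precise on $\C$. If $v\notin\D$, then $\posi(\D\cup Gv)$ is $G$-invariant and strictly larger than $\D$, so it contains $0$. Since $0\notin\D$, it follows that $\mu v\leq_\D0$ for some $\mu\in\M(G)$. Now suppose that neither $\theta u-w$ nor $\theta w-u$ belongs to $\D$, where $u,w\in\C$ and $\theta>1$. We then obtain $\mu,\nu\in\M(G)$ that satisfy~\eqref{eq:reversal}.

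Choose $\kappa>1$ with $\kappa^2<\theta$. Since $G/N$ is almost Ore, and since mass functions on $G/N$ lift to $G$, there are $\alpha,\beta\in\M(G)$ with $\overline{\alpha\mu}\leq\kappa\overline{\beta\nu}$ and $\overline{\beta\nu}\leq\kappa\overline{\alpha\mu}$. Using~\eqref{eq:reversal} and~\eqref{eq:transport} alternately, we find that
\[
\theta^2\beta\nu w\ \leq_\D\ \theta\beta\nu u\ \leq_\D\ \theta\kappa^2\alpha\mu u\ \leq_\D\ \kappa^2\alpha\mu w\ \leq_\D\ \kappa^4\beta\nu w.
\]
As $\theta^2>\kappa^4$ and $\beta\nu w\in\C\subseteq\D$, this contradicts the coherence of $\D$.

By Proposition~\ref{prop:readoff}, $m_\D$ is therefore a conditional mean on $\C$. It is $G$-equivariant because $\D$ is $G$-invariant. If $n\in N$, $u,h\in\C$ and $u,nu\in V_h$, then $\theta nu-u\in\D\cap V_h$ for all $\theta>1$, and so $m_\D(u\vert h)\leq m_\D(nu\vert h)$. The same argument for $n^{-1}$ and $nu$ gives the reverse inequality. Hence $m_\D$ is $N$-invariant.
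\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
The existence statements follow from Proposition~\ref{prop:CN}, Theorem~\ref{theo:main} and Equation~\eqref{eq:Pfromm}. For the converse in (a), let $P$ be $N$-invariant and let $B\neq\emptyset$ be $N$-paradoxical. Then $P(\cdot\vert B)$ gives probability one to two disjoint sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metabelian}]
Both $N:=[G,G]$ and $G/N$ are abelian, so Corollary~\ref{cor:sets}(b) applies.
\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:quotient}}

Given a full conditional probability $P$, we compare non-empty sets by writing $A\preceq B$ if $P(A\vert A\cup B)\leq P(B\vert A\cup B)$. This comparison is standard; see for example \citet{Pruss21}.

\begin{lemma}\label{lem:preorder}
The relation $\preceq$ is a total preorder that extends inclusion. If $A\preceq B$ and $A\cup B\subseteq W$, then $P(A\vert W)\leq P(B\vert W)$. If $P$ is $G$-equivariant, then $G$ preserves $\preceq$, and $A\preceq gA\preceq A$ whenever $g$ is a product of involutions in $G$.
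\end{lemma}

\begin{proof}
Totality and the claim about inclusion are clear. The second statement follows on multiplying by $P(A\cup B\vert W)$. If $A\preceq B\preceq E$ and $W:=A\cup B\cup E$, then $P(A\vert W)\leq P(B\vert W)\leq P(E\vert W)$, so $P(E\vert W)\geq1/3$. We may therefore divide by $P(A\cup E\vert W)$, which gives $A\preceq E$. Equivariance clearly implies that $G$ preserves $\preceq$. For an involution $g$, the statements $A\preceq gA$ and $gA\preceq A$ are then equivalent, so both hold. Transitivity extends this to products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Statement (i) implies (ii) by Theorem~\ref{theo:main} with trivial $N$, and (iii) by Corollary~\ref{cor:sets}. Clearly (iii) implies (iv). We now assume that Definition~\ref{def:ore} fails for some $\mu$, $\nu$ and $\theta$, and refute both (ii) and (iv).

Let $V$ be the free $\R[Q]$-module on two generators $u$ and $w$, and let
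\[
\C:=\posi\big(Qu\cup Qw\cup Q\mu(w-\theta u)\cup Q\nu(u-\theta w)\big).
\]
If $0\in\C$, then $\gamma u+\delta w+\alpha\mu(w-\theta u)+\beta\nu(u-\theta w)=0$ for some $\alpha,\beta,\gamma,\delta\in\M(Q)\cup\{0\}$ that are not all zero. Comparing coefficients gives $\gamma+\beta\nu=\theta\alpha\mu$ and $\delta+\alpha\mu=\theta\beta\nu$. If $\alpha$ or $\beta$ were zero, all four would be. So $\alpha$ and $\beta$ satisfy Definition~\ref{def:ore}, contrary to our assumption. Hence $\C$ is a $Q$-invariant coherent cone.

\emph{Failure of (ii).} Let $m$ be a $Q$-equivariant conditional mean on $\C$. By symmetry, we may assume that $m(w\vert u+w)\leq m(u\vert u+w)$. Let $h:=\mu(u+w)$. For $q$ in the support of $\mu$, equivariance and Equation~\eqref{eq:chain}, with $k=q(u+w)$, give $m(qw\vert h)\leq m(qu\vert h)$. Since $\theta\mu u\leq_\C\mu w$, we get
\[
\theta\,m(\mu u\vert h)\leq m(\mu w\vert h)\leq m(\mu u\vert h).
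\]
So both values are zero, which contradicts $m(h\vert h)=1$.

\emph{Failure of (iv).} Extend $\C$ to a maximal coherent cone, this time without requiring invariance. This cone contains $v$ or $-v$ for each $v\neq0$, so it defines a translation-invariant total order $<$ on $V$. Let $\X:=Q\times V$, and let $N$ be the group of all maps
\[
(q,y)\mapsto(q,\varepsilon y+\phi(q)),\quad\text{with $\varepsilon\in\{1,-1\}$ and $\phi\colon Q\to V$.}
\]
It has an abelian subgroup of index two, and it is generated by the maps with $\varepsilon=-1$, which are involutions. The action of $Q$ on the first coordinate normalises $N$, so $G:=N\rtimes Q$ acts on $\X$. For $v\in\C$, consider the non-empty set
\[
A_v:=\{(q,y)\in\X\colon0\leq y<q^{-1}v\}.
\]
Then $qA_v=A_{qv}$ for all $q\in Q$. Furthermore, $A_{v+v'}$ is the disjoint union of $A_v$ and $nA_{v'}$, where $n\in N$ is given by $\varepsilon=1$ and $\phi(q)=q^{-1}v$.

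Suppose that $P$ is a $G$-equivariant full conditional probability on $\X$. By symmetry, we may assume that $A_w\preceq A_u$. Let $s:=M\mu(w+\theta u)$, where $M\geq1$ is such that $M\mu(q)\geq1$ on the support of $\mu$. On $I:=\{v\in\C\colon v\leq_\C s\}$, define $p(v):=P(A_v\vert A_s)$. By Lemma~\ref{lem:preorder}, $P$ is $N$-invariant, so $p(v+v')=p(v)+p(v')$ whenever $v,v',v+v'\in I$. Being additive and non-negative, $p$ is monotone and satisfies $p(\lambda v)=\lambda p(v)$ whenever $v,\lambda v\in I$.

For $q$ in the support of $\mu$, we have $qu,qw\in I$ and $A_{qw}\preceq A_{qu}$, so $p(qw)\leq p(qu)$ by Lemma~\ref{lem:preorder}. It follows that $\theta p(\mu u)\leq p(\mu w)\leq p(\mu u)$. Both values are therefore zero, which contradicts $p(s)=1$.
\end{proof}

The next proof borrows three ideas. Step~2 adapts the compactness argument on the sphere of characters of \citet{BS80}. Step~3 is the fixed ray property of nilpotent groups \citep{Margulis66,CG74}, whose short proof we include. Step~4 is R\'enyi's way of conditioning along a chain of measures, in the form given to it by \citet[Section~3.2]{Monod25}.

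\begin{proof}[Proof of Theorem~\ref{theo:nilpotent}]
Any two mass functions are supported on a finitely generated subgroup, so we may assume that $Q$ is finitely generated and nilpotent. We verify Theorem~\ref{theo:sharp}(ii). Let $\C$ be a $Q$-invariant coherent cone, let $\C_0:=\C\cup\{0\}$, and write $\leq$ for $\leq_\C$.

\medskip\noindent\emph{Step 1: a maximal invariant chain of faces.}
A \emph{face} is a non-empty set $F\subseteq\C_0$, closed under sums and non-negative multiples, such that $0\leq u\leq v\in F$ implies $u\in F$. By Zorn's lemma, there is a maximal chain $\mathcal{F}$ of faces among those that $Q$ maps to themselves; the individual faces may be moved. Adding $\{0\}$, $\C_0$ and all unions and intersections of non-empty subfamilies gives another such chain, so $\mathcal{F}$ already contains these.

For $u\in\C$, let $F_u^+$ be the smallest member of $\mathcal{F}$ that contains $u$, and $F_u^-$ the largest one that does not. We call $(F_u^-,F_u^+)$ a \emph{jump}. No member of $\mathcal{F}$ lies strictly inside a jump, and $Q$ permutes the jumps. Fix a jump $(F^-,F^+)$ and let $H$ be its stabiliser. As a subgroup of $Q$, it is finitely generated and nilpotent. We have:
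\begin{equation}\label{eq:irreducible}
\text{an $H$-invariant chain of faces between $F^-$ and $F^+$ has no members other than $F^-$ and $F^+$.}
\end{equation}
Indeed, two $Q$-translates of such a chain either coincide or lie in different jumps. Adding all of them to $\mathcal{F}$ therefore gives a $Q$-invariant chain, and maximality applies.

For $A\subseteq F^+$, let $\face{A}$ be the smallest face that includes $A\cup F^-$. It consists of the $v\in\C_0$ that are dominated by an element of $\posi(A\cup F^-)$. So every element of $\face{A}$ lies in $\face{A'}$ for a finite $A'\subseteq A$, and $h\face{A}=\face{hA}$ for $h\in H$.

Let $S$ be a finite symmetric generating set of $H$, with word length $\lvert\cdot\rvert$, and let $H_1:=H$ and $H_{k+1}:=[H,H_k]$. For $k\geq2$, the abelian group $H_k/H_{k+1}$ is generated by the commutators $[x,y]$ with $x\in H$ and $y\in H_{k-1}$, and modulo $H_{k+1}$ these are multiplicative in both $x$ and $y$. In particular, for $n\geq1$,
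\begin{equation}\label{eq:distortion}
[x^n,y^n]\equiv[x,y]^{n^2}\pmod{H_{k+1}},\quad\text{whereas}\quad\lvert[x^n,y^n]\rvert\leq2n(\lvert x\rvert+\lvert y\rvert).
\end{equation}

\medskip\noindent\emph{Step 2: there is some $e\in F^+$ with $F^+=\face{e}$.}
We prove by induction on $k$ that $F^+=\face{H_ke}$ for some $e\in F^+$. This suffices because $H_k$ is eventually trivial. For $k=1$, any $e\in F^+\setminus F^-$ will do, by~\eqref{eq:irreducible}.

Suppose that $F^+=\face{H_ke}$, so that $e\notin F^-$. Dividing $H_k/H_{k+1}$ by its torsion subgroup gives a surjective homomorphism $\pi\colon H_k\to\Z^d$ whose kernel includes $H_{k+1}$ with finite index. It is invariant under conjugation by $H$. With $\lVert\cdot\rVert$ the Euclidean norm, let
\[
B_r:=\face{he\colon h\in H_k,\ \lVert\pi(h)\rVert\leq r}\quad\text{for $r\geq0$.}
\]
It is enough to show that $F^+=B_r$ for some $r$. Indeed, the elements $h$ in the definition of $B_r$ form finitely many cosets $H_{k+1}h_i$, and then $F^+=\face{H_{k+1}e'}$ for $e':=\sum_ih_ie$. If $d=0$, then $F^+=B_0$. So let $d\geq1$. We claim that, for every unit vector $\xi\in\R^d$,
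\begin{equation}\label{eq:halfspace}
e\in\face{he\colon h\in H_k,\ \xi\cdot\pi(h)<0}.
\end{equation}

If $k=1$, the faces $\face{he\colon\xi\cdot\pi(h)<s}$, $s\in\R$, form an $H$-invariant chain. Each of them contains a translate of $e$, and hence differs from $F^-$. By~\eqref{eq:irreducible} they all equal $F^+$, which proves~\eqref{eq:halfspace}.

If $k\geq2$, choose $R$ such that $se\in B_R$ for all $s\in S$. For $s\in S$ and $h\in H_k$, we have $she=(shs^{-1})se$ and $\pi(shs^{-1})=\pi(h)$. Hence $sB_r\subseteq B_{r+R}$, and so $ge\in B_{R\lvert g\rvert}$ for all $g\in H$. Now choose $x\in H$ and $y\in H_{k-1}$ with $\eta:=\xi\cdot\pi([x,y])>0$. This is possible because the vectors $\pi([x,y])$ generate $\Z^d$ and change sign when $x$ is inverted. Let $z_n:=[x^n,y^n]$. By~\eqref{eq:distortion}, $z_ne\in B_{cn}$ for a constant $c$ that does not depend on $n$. Therefore
\[
e\in z_n^{-1}B_{cn}\subseteq\face{he\colon h\in H_k,\ \xi\cdot\pi(h)\leq cn-\eta n^2},
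\]
and taking $n$ large proves~\eqref{eq:halfspace}.

Each instance of~\eqref{eq:halfspace} needs only finitely many $h$, and these also work for all nearby $\xi$. Since the unit sphere is compact, there are $\delta,L>0$ with the following property: for every unit vector $\xi$, there is a finite $T\subseteq H_k$ with $e\in\face{Te}$, such that $\xi\cdot\pi(t)\leq-\delta$ and $\lVert\pi(t)\rVert\leq L$ for all $t\in T$. Let $r:=(L^2+1)/(2\delta)$. Given $h\in H_k$ with $\lVert\pi(h)\rVert>r$, take the set $T$ for $\xi:=\pi(h)/\lVert\pi(h)\rVert$. Then $he\in\face{hTe}$ and, for all $t\in T$,
\[
\lVert\pi(ht)\rVert^2\leq\lVert\pi(h)\rVert^2-2\delta\lVert\pi(h)\rVert+L^2\leq\lVert\pi(h)\rVert^2-1.
\]
Induction on the integer $\lVert\pi(h)\rVert^2$ shows that $he\in B_r$ for all $h\in H_k$. So $F^+=B_r$, as required.

\medskip\noindent\emph{Step 3: an eigenfunctional for the jump.}
Let $F^+=\face{e}$, let $W$ be the linear span of $F^+$, and consider the convex cone $E:=\{v-f\colon v\in F^+,f\in F^-\}$. If $v\in F^+$, then $v\leq\lambda e+f$ for some $\lambda>0$ and $f\in F^-$. The difference $\lambda e+f-v$ lies in the face $F^+$, so $\lambda e-v\in E$. Consequently, for each $v\in W$, we have $\lambda e\pm v\in E$ for large $\lambda$. Also $-e\notin E$, because $e\notin F^-$.

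Let $\K$ be the cone of linear functionals on $W$ that are non-negative on $E$, with the topology of pointwise convergence. Its elements vanish on $F^-$, and its non-zero elements are positive at $e$. The set $\{J\in\K\colon J(e)=1\}$ is convex and compact. It is non-empty by the Hahn--Banach theorem, applied to the sublinear functional $v\mapsto\inf\{\lambda\colon\lambda e-v\in E\}$.

Each $h\in H$ acts on $\K$ by $J\mapsto J\circ h$. Every non-zero closed convex subcone that is preserved by $h$ contains an eigenvector of $h$ with positive eigenvalue, by the Schauder--Tychonoff theorem applied to $J\mapsto(J\circ h)/J(he)$. Intersecting with the corresponding eigenspace and repeating, we obtain a common eigenvector for any finite set of elements that preserve the subcone and commute on it.

Let $\K_k$ be the subcone of $\K$ that is fixed by $H_k$. It equals $\K$ for large $k$. Suppose that $\K_{k+1}\neq\{0\}$. The group $H_k$ acts on this cone through the finitely generated abelian group $H_k/H_{k+1}$. So there are a non-zero $J\in\K_{k+1}$ and a homomorphism $\chi\colon H_k\to\R_{>0}$, trivial on $H_{k+1}$, with $J\circ h=\chi(h)J$ for all $h\in H_k$.

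If $k\geq2$, then $\chi$ is trivial. To see this, choose $M\geq1$ with $Me-se\in E$ for all $s\in S$. Then $J(gse)\leq MJ(ge)$, and hence $J(ge)\leq M^{\lvert g\rvert}J(e)$, for all $g\in H$. By~\eqref{eq:distortion}, $\chi([x,y])^{n^2}\leq M^{2n(\lvert x\rvert+\lvert y\rvert)}$ for all $n$, so $\chi([x,y])\leq1$. Inverting $x$ gives equality. Thus $\K_k\neq\{0\}$.

Descending to $k=1$, we obtain a non-zero $J\in\K$ that every $h\in H$ multiplies by a positive constant. The set $\{v\in F^+\colon J(v)=0\}$ is an $H$-invariant face that includes $F^-$ and does not contain $e$. By~\eqref{eq:irreducible}, it equals $F^-$.

\medskip\noindent\emph{Step 4: the conditional mean.}
Choose such a functional for one jump in each $Q$-orbit, and transport it to the other jumps by the action of $Q$. By Step~3, the result is well defined up to a positive factor. For $h\in\C$, let $J_h$ be the functional of the jump $(F_h^-,F_h^+)$. Its domain includes $V_h$ and $J_h(h)>0$, so we can let $m(f\vert h):=J_h(f)/J_h(h)$. These functionals are positive and normalised, and $m$ is $Q$-equivariant by construction. To check Equation~\eqref{eq:chain}, let $k\in\C\cap V_h\subseteq F_h^+$ and $f\in V_k$. If $k\notin F_h^-$, then $k$ and $h$ have the same jump and the equation is immediate. If $k\in F_h^-$, then $J_h$ vanishes on $V_k$ and both sides are zero.
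\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:linear}}

The necessity part of Theorem~\ref{theo:linear} rests on the following obstruction, which holds for all groups.

\begin{lemma}\label{lem:obstruction}
Let $G$ carry a $G$-equivariant full conditional probability, and let $G_0$ be a normal subgroup of finite index. Let $K$ be a field with an absolute value, on which $G_0$ acts by affine maps $\rho(h)y=a(h)y+b(h)$, at least one of which is a non-trivial translation. Then $\lvert a(h)\rvert=1$ for all $h\in G_0\cap[G,G]$.
\end{lemma}

\begin{proof}
Suppose not. After inverting if necessary, we have $h\in G_0\cap[G,G]$ with $\lvert a(h)\rvert>1$. The transfer of $\lvert a\rvert\colon G_0\to\R_{>0}$ is a homomorphism $G\to\R_{>0}$. Its value at $h$ is $\prod_g\lvert a(g^{-1}hg)\rvert$, where $g$ runs through representatives of $G/G_0$. This value is $1$ because $h\in[G,G]$. So we can fix $g\in G$ with $\lvert a(g^{-1}hg)\rvert<1$.

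The map $b\colon G_0\to K$ satisfies $b(xx')=\rho(x)b(x')$. Call a non-empty set $B\subseteq G_0$ \emph{bounded} if $b(B)$ is bounded in $K$. Finite unions and $G_0$-translates of bounded sets are bounded. With $\preceq$ as in Lemma~\ref{lem:preorder}, let
\[
\mathcal{I}:=\{A\subseteq G\colon A\neq\emptyset\text{ and }A\preceq B\text{ for some bounded }B\}.
\]
Both $\mathcal{I}$ and $g\mathcal{I}$ are initial segments of a total preorder, so one includes the other. A strict inclusion would imply $g^n\mathcal{I}\neq\mathcal{I}$ for all $n\geq1$. But some power of $g$ lies in $G_0$, which preserves $\mathcal{I}$. Hence $g\mathcal{I}=\mathcal{I}$.

Let $B$ be the preimage under $b$ of a ball of positive radius that contains $0$ and is centred at the fixed point of the expanding map $\rho(h)$. Every bounded set is included in $h^nB$ for some $n\geq0$. Since $B\in g\mathcal{I}$, there is a bounded $B'$ with $B\preceq gB'$. By enlarging $B'$, we may take it to be the preimage of a ball centred at the fixed point of the contraction $\rho(g^{-1}hg)$. Then $hgB'\subseteq gB'$, and so
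\[
h^nB\preceq h^ngB'\preceq gB'\quad\text{for all $n\geq0$.}
\]
Since $gB'\in g\mathcal{I}=\mathcal{I}$, there is a bounded $M$ with $gB'\preceq M$. We conclude that $A\preceq M$ for \emph{every} bounded set $A$.

Conjugating a non-trivial translation by powers of $\rho(h)$ gives translations of arbitrarily large length. So there is some $t\in G_0$ with $tM\cap M=\emptyset$. From $M\cup tM\preceq M$, we get $P(M\vert M\cup tM)=1$. Similarly $P(M\vert t^{-1}M\cup M)=1$, and equivariance turns this into $P(tM\vert M\cup tM)=1$. This contradicts additivity.
\end{proof}

We also need the following classical results.
\begin{enumerate}[label=F\arabic*.,ref=F\arabic*,nosep]
\item\label{F:tits} A finitely generated linear group without non-abelian free subgroups is virtually solvable \citep{Tits72}. By the Lie--Kolchin--Mal'cev theorem, it then has a normal subgroup of finite index whose commutator subgroup is nilpotent.
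\item\label{F:rosenblatt} A finitely generated solvable group is virtually nilpotent if and only if it contains no free semigroup \citep{Rosenblatt74}.
\item\label{F:value} If $K$ is a finitely generated field and $a\in K^\times$ has infinite order, then $\lvert a\rvert\neq1$ for some absolute value on $K$ \citep[Lemma~4.1]{Tits72}.
\item\label{F:hall} If $U$ is a nilpotent normal subgroup of $H$ and $H/[U,U]$ is nilpotent, then $H$ is nilpotent \citep{Hall58}.
\end{enumerate}
Detecting the failure of virtual nilpotence through affine actions on a line, as we do next, is an idea of \citet{Groves78}; see also \citet{Breuillard07}.

\begin{proof}[Proof of Theorem~\ref{theo:linear}]
Statements (iv) and (v) are equivalent by \ref{F:tits} and \ref{F:rosenblatt}. Statement (iv) implies (iii) by Corollary~\ref{cor:sets}, and clearly (iii) implies (ii) and (ii) implies (i).

Assume (i), with full conditional probability $P$, and let $L$ be a finitely generated subgroup of $[G,G]$. We must show that $L$ is virtually nilpotent. It lies in the commutator subgroup of a finitely generated subgroup of $G$, and we can restrict $P$ to the subsets of that subgroup. So we may assume that $G$ is finitely generated. Since $P(\cdot\vert G)$ is an invariant probability, $G$ is amenable and has no non-abelian free subgroup. By \ref{F:tits}, there is a normal subgroup $G_0$ of finite index such that $U:=[G_0,G_0]$ is nilpotent.

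The group $G_0$ is finitely generated, so $U$ is the normal closure in $G_0$ of finitely many commutators. Hence conjugation makes $A:=U/[U,U]$ a finitely generated module over the commutative Noetherian ring $R:=\Z[G_0/U]$. Let $\mathfrak{p}$ be one of the finitely many minimal prime ideals over the annihilator of $A$. Let $K$ be the field of fractions of $R/\mathfrak{p}$, which is finitely generated, and let $a\colon G_0\to K^\times$ be the natural homomorphism. By Nakayama's lemma, $A\otimes_RK\neq0$. So there is a non-zero homomorphism $\phi\colon U\to(K,+)$ with $\phi(xux^{-1})=a(x)\phi(u)$ for all $x\in G_0$ and $u\in U$.

We claim that $a(h)$ has finite order for every $h\in G_0\cap[G,G]$. Suppose that it does not, and let $b(x):=\phi([x,h])$ for $x\in G_0$. Since $[xx',h]=x[x',h]x^{-1}[x,h]$, we have $b(xx')=a(x)b(x')+b(x)$. Therefore $\rho(x)y:=a(x)y+b(x)$ defines an affine action of $G_0$ on $K$. An element $u\in U$ acts as the translation by $(1-a(h))\phi(u)$, which is non-zero for some $u$. Now \ref{F:value} contradicts Lemma~\ref{lem:obstruction}, which proves the claim.

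The group $L_0:=L\cap G_0$ has finite index in $L$, so it has finitely many generators $h_1,\dots,h_s$. By the claim, there is some $n\geq1$ such that all elements $h_i^n-1$ of $R$ lie in each of the minimal primes above, and hence in the radical of the annihilator of $A$. The ideal $I$ that they generate therefore satisfies $I^kA=0$ for some $k$.

Let $H$ be generated by $U$ and $h_1^n,\dots,h_s^n$, with lower central series $H=H_1\supseteq H_2\supseteq\cdots$. Then $H_2\subseteq U$ and, by induction on $j$, the image of $H_{2+j}$ in $A$ lies in $I^jA$. So $H/[U,U]$ is nilpotent, and by \ref{F:hall} so is $H$. Finally, $H$ is normal in $G_0$ because it includes $U$, and $L_0/(L_0\cap H)$ is a finitely generated abelian group of exponent dividing $n$. Thus the nilpotent group $L_0\cap H$ has finite index in $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
The group $G$ embeds in $\mathrm{GL}_{n+1}(\R)$, so the existence statements follow from Theorem~\ref{theo:linear}. Conversely, let $P$ be a $G$-equivariant full conditional probability on $\R^n$, and suppose that $[G,G]$ contains a free semigroup. Then so does $[G_1,G_1]$ for some finitely generated subgroup $G_1$. The fixed points of a non-trivial element of $G_1$ lie in a proper affine subspace, and countably many such subspaces cannot cover $\R^n$. So some point has a trivial stabiliser in $G_1$. Restricting $P$ to the subsets of its orbit gives a $G_1$-equivariant full conditional probability on $G_1$, which contradicts Theorem~\ref{theo:linear}.
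\end{proof}

\end{document}
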